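\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Feedback thresholds for the global resurrection of oscillations in networks of any size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mean-field feedback is known to destabilize particular death states of coupled oscillators, but this does not guarantee that the system oscillates again. Here we prove resurrection from almost every initial condition in Stuart-Landau networks of any size. For identical oscillators with any passive diffusive coupling, every gain above $36/11$ suffices, and no constant below $1$ does. For nonidentical oscillators on directed graphs, with further linear or nonlinear interactions, we obtain a threshold that is independent of the size, the graph, the diffusive strength and the set of oscillators contributing to the feedback. Above it, an explicit function of one angle decides, up to a vanishing margin, between a limit cycle and a new death state. A single contributing oscillator suffices when the coupling is diffusive and all frequencies are positive. We also exhibit an amplitude death that no gain can turn into oscillation, and show that a small phase shift in the feedback removes this obstruction, even with delayed coupling.
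\end{abstract}
\maketitle

\section{Introduction}

Coupling can bring self-sustained oscillators to rest, either in a homogeneous steady state (amplitude death, AD) or in an inhomogeneous one (oscillation death, OD) \cite{saxena,koseska}. Where the rhythm serves a function, as in neural or cardiac tissue, one wishes to restore it. Proposed remedies include a processing delay \cite{zou13} and a limiting factor in the diffusive coupling \cite{zou15,ghosh}. They are reviewed in Refs.~\cite{zou21,majhi}.

Chandrasekar, Karthiga and Lakshmanan \cite{ckl} proposed to feed a weighted sum of the outputs back to every oscillator. They showed analytically that this destabilizes AD in a general pair of planar oscillators and OD in a pair of identical Stuart-Landau oscillators. They treated larger networks through a two-cluster reduction and simulations, which indicated that one contributing oscillator is enough. Mean-field feedback has since been studied further \cite{zhao} and applied to damaged, delay coupled and complex networks \cite{kundu}. As far as we know, the analytical results on this mechanism all concern the linear stability of selected steady states. They leave open whether other death states survive and whether the feedback creates new ones.

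Results beyond the stability of steady states exist in neighbouring settings. Strong diffusive coupling imposes an averaged dynamics on a network \cite{leeshim}. Maghenem, Panteley and Lor\'ia \cite{mpl} obtained an almost globally attracting cycle when all variables are coupled strongly enough on a connected graph, with a threshold that depends on the network. Lee, Ott and Antonsen \cite{loa} found a locally stable single-cluster state under a strong, rotationally symmetric mean field. Che and Forni \cite{che} designed oscillating feedback loops using invariant cones. These works do not give a gain that is uniform over quenched networks with symmetry breaking coupling.

In this article we obtain such gains and determine the fate of almost every solution. AD and OD are handled together, without locating the steady states. We also identify when the feedback fails and how to repair it. The proofs use three established ideas: quadratic cones \cite{smith,forni}, exponential tracking \cite{fst}, and phase reduction with a left null vector \cite{kuramoto}. The work lies in making the estimates independent of the network.

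The paper is arranged as follows. Section~\ref{model} introduces the model and Sec.~\ref{ident} treats identical oscillators. Section~\ref{crit} states the general criterion, which is proved in Sec.~\ref{proof}. Section~\ref{shift} deals with phase-shifted feedback and delays, and Sec.~\ref{concl} concludes. Appendix~\ref{appA} gives a destabilization result for arbitrary oscillators, Appendix~\ref{appB} contains examples, and Appendix~\ref{appC} constructs the attracting curve.

\section{\label{model}The general model}

Consider $N$ oscillators $z_j=x_j+iy_j$ obeying
\begin{equation}
\dot z_j=-|z_j|^2z_j+G_j(z)-(\mathcal Lz)_j+\eta\,a(z),\qquad a(z)=\sum_{k=1}^Na_kz_k,
\label{gen}
\end{equation}
where $a_k\ge0$ and $\sum_ka_k=1$. The last term is the feedback of Ref.~\cite{ckl} with normalized weights. If $P$ oscillators contribute there with strength $\eta_0$, then $\eta=\eta_0P/N$.

We identify $\mathbb C$ with $\mathbb R^2$, with Euclidean length $|\cdot|$ and real scalar product denoted by a dot. A planar vector also denotes the \emph{uniform} configuration in which every oscillator has that value. We write $\|\cdot\|$ for the largest absolute real component and for the induced matrix norm, and
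\[
[z]=\max_{j,k}\|z_j-z_k\|
\]
for the spread. Time derivatives of norms are upper right derivatives.

The diffusive coupling is $\mathcal Lz=(L^xx,L^yy)$, where $L^x$ and $L^y$ have nonpositive off-diagonal entries and zero row sums. The two graphs may be different, directed and disconnected, with arbitrarily large weights. Symmetry breaking coupling corresponds to $L^y=0$.

All remaining terms are collected in a $C^1$ map $G$, for which we assume
\begin{equation}
\|G'(z)\|\le K\ \text{ for all }z,\qquad \|G(0)\|\le K^{3/2},
\label{lip}
\end{equation}
with some $K>0$. For the Stuart-Landau choice $G_j=(1+i\omega_j)z_j$, one can take $K=1+\max_j|\omega_j|$. Inactive units and conjugate, repulsive or Lipschitz nonlinear couplings can also be included in $G$. The strength of $\mathcal L$ does not enter $K$.

We shall use two standard facts. If a real matrix satisfies $B_{jj}-\sum_{k\ne j}|B_{jk}|\ge\gamma>0$ in every row, then $\|B^{-1}\|\le1/\gamma$ \cite{varah}. If its off-diagonal entries are also nonpositive, then $B^{-1}$ has nonnegative entries.

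\section{\label{ident}Diffusively coupled identical oscillators}

\subsection{A gain independent of the coupling}

We begin with identical oscillators and equal weights,
\begin{equation}
\dot z_j=(1+i\omega-|z_j|^2)z_j-(\mathcal Lz)_j+\eta\langle z\rangle,\qquad\omega\ne0,
\label{id}
\end{equation}
where $\langle\cdot\rangle$ is the average over $j$. In this section only, $\mathcal L$ is any real linear map that vanishes on uniform configurations and is \emph{passive}, meaning $\langle z\cdot\mathcal Lz\rangle\ge0$. This covers every undirected graph with any positive semidefinite coupling matrix on each link. In particular it covers the symmetry breaking coupling of Ref.~\cite{ckl} for all $N$ and all strengths $\epsilon\geq0$. Adding an arbitrary uniform configuration to $z$ in the passivity inequality shows that $\langle\mathcal Lz\rangle=0$.

\medskip\noindent\textbf{Result 1.} \emph{If $\eta>36/11$, then for Lebesgue almost every initial condition of Eq.~(\ref{id}) there is a $\theta_0$ such that $z_j(t)-\sqrt{1+\eta}\,e^{i(\omega t+\theta_0)}\to0$ exponentially for all $j$.}
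\medskip

To prove this, set $Z=\langle z\rangle$, $u_j=z_j-Z$, $\rho_j=|z_j|^2$ and
\[
U=|Z|^2,\quad S=\langle|u|^2\rangle,\quad m=U+S,\quad V=\langle(\rho-m)^2\rangle,\quad W=Z\cdot\langle\rho u\rangle .
\]
Since $\langle u\rangle=0$, the Cauchy-Schwarz inequality gives $|\langle\rho u\rangle|^2\le VS$ and $W^2\le VUS$. Averaging Eq.~(\ref{id}) and using passivity, we obtain
\begin{align}
\dot Z&=(1+\eta+i\omega-m)Z-\langle\rho u\rangle,\label{Zeq}\\
\tfrac12\dot U&=(1+\eta-m)U-W,\qquad \tfrac12\dot S\le(1-m)S+W-V.\label{US}
\end{align}
Now $W-V\le US/4$, so $\dot S\le2(1-S)S$. Adding the two relations in (\ref{US}) gives $\dot m\le2(1+\eta-m)m$. Hence $\limsup S\le1$ and $\limsup m\le1+\eta$. Each solution therefore has a time $t_0$ and a number $\lambda>0$ such that
\begin{equation}
\tfrac12m\le\eta-\lambda,\qquad\tfrac{36}{11}S\le\eta-\lambda\qquad(t\ge t_0).
\label{late}
\end{equation}

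Where $U>0$, the ratio $s=S/U$ satisfies
\begin{equation}
\tfrac12\dot s\le-\eta s+\frac{(1+s)W-V}{U}\le-\eta s+\frac{(1+s)^2}{4}S .
\label{ratio}
\end{equation}
For $s\le1$, the last term equals $s(1+s)m/4\le sm/2$. For $1\le s\le11$, it is at most $\frac{36}{11}sS$. Thus $\dot s\le-2\lambda s$ whenever $t\ge t_0$ and $s\le11$. There are two cases.

\emph{Case 1: $U>0$ and $s\le11$ at some $t\ge t_0$.} Then $s$ decays exponentially. Meanwhile $U$ cannot vanish, because $U\ge m/12$ and a nonzero solution never reaches the origin. We have $m=U(1+s)$ and $|\langle\rho u\rangle|\le\sqrt{Vs}\,|Z|$, with $V$ bounded. So Eq.~(\ref{Zeq}) becomes $\dot Z/Z=1+\eta+i\omega-U$ up to an exponentially decaying error. The real part gives $U\to1+\eta$, and the imaginary part gives the convergence of $\arg Z-\omega t$. Both limits are approached exponentially, as claimed.

\emph{Case 2: $S\ge11U$ for all $t\ge t_0$.} Then $m\le12S/11\le\eta/3$ by (\ref{late}). We show that such solutions start in a null set.

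Let $\mathcal E$ be the closed set of initial conditions for which $m\le\eta/3$ at all $t\ge0$. Take two solutions starting in $\mathcal E$, and split their difference as $\delta_j=\delta Z+\delta u_j$. The map $c(\zeta)=|\zeta|^2\zeta$ has Jacobian $c'(\zeta)=|\zeta|^2I+2\zeta\zeta^T$. Integrating it along the segment between the two solutions, we can write the difference of the cubic terms as $D_j\delta_j$. Here $D_j$ is symmetric and positive semidefinite, and $\langle D\rangle\le\eta I$ because $m\le\eta/3$ along the segment. Consequently
\begin{align*}
\tfrac12\tfrac{d}{dt}|\delta Z|^2&=(1+\eta)|\delta Z|^2-\delta Z\cdot\langle D\rangle\delta Z-\langle\delta Z\cdot D\delta u\rangle,\\
\tfrac12\tfrac{d}{dt}\langle|\delta u|^2\rangle&\le\langle|\delta u|^2\rangle-\langle\delta u\cdot D\delta Z\rangle .
\end{align*}
The mixed terms cancel on subtraction, so $Q=|\delta Z|^2-\langle|\delta u|^2\rangle$ obeys $\dot Q\ge2Q$. As $Q$ is bounded, $Q(0)\le0$. Two distinct points of $\mathcal E$ thus never differ by a uniform configuration, and $\mathcal E$ is null by Fubini's theorem. Every solution of Case 2 lies in $\mathcal E$ at some integer time. The flow maps are diffeomorphisms onto their images, so these solutions also start in a null set. This proves Result 1.

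\subsection{A lower bound on the gain}

The constant $36/11$ cannot be replaced by any number below $1$. Take $N=2$, $\omega\ge1$ and $(\mathcal Lz)_{1,2}=\pm\frac\epsilon2(x_1-x_2,0)$. For large $\epsilon$ there is an OD state $z_1=-z_2$ with
\[
\rho=|z_1|^2=1-\tfrac12\bigl(\epsilon-\sqrt{\epsilon^2-4\omega^2}\bigr).
\]
Its eigenvalues, computed in Ref.~\cite{ckl}, can be written as $-2\rho$, $-\sqrt{\epsilon^2-4\omega^2}$ and $1+\eta-2\rho\pm i\sqrt{\omega^2-\rho^2}$. Since $\rho\to1$ as $\epsilon\to\infty$, every gain $\eta<1$ leaves this state stable at strong enough coupling.

\section{\label{crit}Criterion for resurrection in a general network}

\subsection{The phase function}

We return to Eq.~(\ref{gen}). Put $e=(\cos\theta,\sin\theta)$, $e^\perp=ie$ and $D=I+2ee^T$, with $D$ acting on each oscillator separately. Define
\begin{equation}
\ell_\theta(v)=e^\perp\cdot a\bigl((D+\mathcal L/\eta)^{-1}v\bigr),\qquad
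H(\theta)=\eta^{-1/2}\,\ell_\theta\bigl(G(\sqrt\eta\,e)\bigr).
\label{H}
\end{equation}
The diagonal entries of $D$ are $2\pm\cos2\theta$ and its off-diagonal entries are $\sin2\theta$. Hence $D+\mathcal L/\eta$ is diagonally dominant with margin $2-\sqrt2$, whatever $\mathcal L$ is. It follows that
\begin{equation}
|\ell_\theta(v)|\le(1+\sqrt2)\|v\|,\qquad \ell_\theta(\zeta)=e^\perp\cdot\zeta\ \text{ for uniform }\zeta,
\label{ell}
\end{equation}
where the second relation uses $De^\perp=e^\perp$.

\medskip\noindent\textbf{Result 2.} \emph{There is an absolute constant $C$, independent of $N$, $\mathcal L$, $G$ and the $a_k$, such that the following hold whenever $\eta\ge CK$.}

\emph{(i) Equation (\ref{gen}) has an asymptotically stable invariant closed curve $\Gamma$. Every solution starting outside a closed set of measure zero converges exponentially to a solution on $\Gamma$.}

\emph{(ii) On $\Gamma$ there is a common phase $\psi$ with}
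\begin{equation}
|z_j-\sqrt\eta\,e^{i\psi}|\le CK/\sqrt\eta\ \text{ for all }j,\qquad|\dot\psi-H(\psi)|\le CK^2/\eta .
\label{phase}
\end{equation}

\emph{(iii) If $\min|H|>CK^2/\eta$, then $\Gamma$ is a limit cycle, and no steady state is stable. If $\max H>CK^2/\eta$ and $\min H<-CK^2/\eta$, then almost every solution converges to a steady state.}
\medskip

A gain of order $K$ is necessary in general, since for $G=-Kz$ and $0\le\eta<K$ every solution tends to zero. We draw two consequences before giving the proof.

\subsection{Effect of parametric mismatch}

Let $G_j=(1+i\omega_j)z_j$ with $0<\omega_{\min}\le\omega_j\le\omega_{\max}$. By (\ref{ell}),
\[
H(\theta)=\sum_jp_j(\theta)\,\omega_j,\qquad\sum_jp_j(\theta)=1,
\]
where $p_j$ is the value of $\ell_\theta$ on the configuration equal to $e^\perp$ at site $j$ and zero elsewhere.

These weights are nonnegative. To see this, choose $\Sigma=\mathrm{diag}(\pm1,\pm1)$ so that $\Sigma e^\perp$ has nonnegative components. The matrix $\Sigma$ commutes with $\mathcal L$, and $\Sigma D\Sigma=3I-2(\Sigma e^\perp)(\Sigma e^\perp)^T$. Thus $\Sigma(D+\mathcal L/\eta)\Sigma$ has nonpositive off-diagonal entries, its inverse is nonnegative, and $p_j\ge0$.

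Therefore $\omega_{\min}\le H\le\omega_{\max}$, and \emph{a single limit cycle attracts almost all solutions as soon as}
\begin{equation}
\eta>C\,\frac{(1+\omega_{\max})^2}{\omega_{\min}} .
\label{mis}
\end{equation}
This holds on every directed graph, at every coupling strength and for all weights. The choice $a_k=\delta_{k1}$ proves that one contributing oscillator is enough, as was observed numerically in Ref.~\cite{ckl}.

\subsection{\label{linear}Linear interactions at large gain}

Fix a network with $G_j=\sum_kM_{jk}z_k$, where the $M_{jk}$ are real $2\times2$ matrices, and let
\begin{equation}
\overline M=\sum_{j,k}a_jM_{jk}.
\label{Mbar}
\end{equation}
As $\eta\to\infty$, $H$ converges uniformly to $e^\perp\cdot\overline Me$. This quadratic form in $e$ has the same discriminant as the characteristic polynomial of $\overline M$. Hence \emph{all sufficiently large gains resurrect the oscillation if $\overline M$ has nonreal eigenvalues, and they lead to death if $\overline M$ has distinct real eigenvalues.} Both outcomes occur in the models of Ref.~\cite{ckl}, as shown in Appendix~\ref{appB}.

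\section{\label{proof}Analytical confirmation of the criterion}

\subsection{An effective mean field}

The signal $a(z)$ is a poor coordinate, because its derivative contains the arbitrarily large operator $\mathcal L$. We use instead
\begin{equation}
\Pi z=a\bigl((I+\mathcal L/\eta)^{-1}z\bigr).
\label{Pi}
\end{equation}
The matrix $(I+\mathcal L/\eta)^{-1}$ is nonnegative with unit row sums. So the two components of $\Pi z$ are convex combinations of the $x_j$ and of the $y_j$, respectively. Also $\Pi\mathcal Lz=\eta(a(z)-\Pi z)$. Therefore
\begin{equation}
\|\Pi z\|\le\|z\|,\qquad\|z-\Pi z\|\le[z],\qquad\Pi\bigl(-\mathcal Lz+\eta a(z)\bigr)=\eta\,\Pi z .
\label{Piprop}
\end{equation}
Moreover, the terms $-\mathcal Lz+\eta a(z)$ never increase $[z]$. Diffusion cannot raise a maximum or lower a minimum, and the feedback is uniform.

We now measure $z$ in units of $\sqrt\eta$ and time in units of $1/\eta$, and write $\mathcal L$ for $\mathcal L/\eta$. Equation (\ref{gen}) becomes
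\begin{equation}
\dot z=Az-c(z)+g(z),\qquad Az=-\mathcal Lz+a(z),\qquad g(z)=\eta^{-3/2}G(\sqrt\eta\,z).
\label{scaled}
\end{equation}
With $\kappa=K/\eta\le1$, we have $\|g'\|\le\kappa$ and $\|g(z)\|\le\kappa(1+\|z\|)$. From here on, $\kappa$ is smaller than an absolute constant, and \emph{all constants implied by $O(\cdot)$ are absolute}.

Write $\Pi z=re(\theta)$, $u=z-\Pi z$ and $\Delta=[z]=[u]$. By (\ref{Piprop}), for $r>0$,
\begin{equation}
\dot r=r-r^3+e\cdot\Pi E,\qquad r\dot\theta=e^\perp\cdot\Pi E,\qquad\dot u=Au+E-\Pi E,
\label{coord}
\end{equation}
where
\begin{equation}
E=c(re)-c(re+u)+g(re+u).
\label{E}
\end{equation}

\subsection{\label{ring}Approach to a thin ring}

At a component of largest absolute value, $R=\|z\|$ satisfies
\begin{equation}
\dot R\le R-R^3+\kappa(1+R).
\label{R}
\end{equation}
So every solution enters the ball $\|z\|\le2$ and stays there. In this ball $\|g\|\le3\kappa$.

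To estimate $\Delta$, take a pair and a component realizing it, say $x_j-x_k=\Delta$. Write $z_{j,k}=\xi\pm h$, so that $|h_2|\le h_1=\Delta/2$. The identity $c(\xi+h)-c(\xi-h)=2c'(\xi)h+2c(h)$ shows that the first component of this difference is at least
\[
\Delta\bigl(3\xi_1^2+\xi_2^2-2|\xi_1\xi_2|+\Delta^2/4\bigr)\ge\Delta\bigl((2-\sqrt2)|\xi|^2+\Delta^2/4\bigr).
\]
The $y$ component is treated in the same way. Thus, for one of the extremal pairs,
\begin{equation}
\dot\Delta\le-\bigl(\tfrac12|\xi|^2+\tfrac14\Delta^2\bigr)\Delta+6\kappa,\qquad|\xi|\ge r-\sqrt2\,\Delta .
\label{Delta}
\end{equation}
Put $\sigma=\kappa^{1/3}$. By (\ref{Delta}), every solution enters the forward invariant set
\[
\mathcal A=\{\|z\|\le2,\ \Delta\le3\sigma\}.
\]
In $\mathcal A$ we have $E=O((r+\Delta)^2\Delta+\kappa)$ and $r\le2\sqrt2$. Hence
\begin{equation}
\dot r=r\bigl(1-r^2+O(\sigma)\bigr)\qquad\text{whenever }r\ge\sigma .
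\label{rgrow}
\end{equation}

\emph{Case 1: $r\ge\sigma$ at some time in $\mathcal A$.} By (\ref{rgrow}), eventually $0.9\le r\le1.1$. Then $|\xi|\ge0.8$, so $\dot\Delta\le-0.32\Delta+6\kappa$ and eventually $\Delta<20\kappa$. After that, $E=O(\kappa)$ and $\dot r=r-r^3+O(\kappa)$. For a large enough absolute constant $C_1$, the solution therefore enters the ring
\begin{equation}
T=\{\Delta\le20\kappa,\ |r-1|\le C_1\kappa\}\subset\mathcal A .
\end{equation}
The same inequalities show that the flow maps $T$ into its interior.

\emph{Case 2: $r<\sigma$ at all times in $\mathcal A$.} Then the solution stays in $\|z\|\le4\sigma$. Since $\|c'(\zeta)\|\le6\|\zeta\|^2$, the map $-c+g$ has Lipschitz constant at most $150\sigma^2+\kappa<1/6$ on the ball $\|z\|\le5\sigma$. By Appendix~\ref{appA}, applied with gain $1$, these solutions start in a null set. That set is closed, because reaching the interior of $T$ is an open condition.

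Appendix~\ref{appC} shows that the attractor in $T$ is a closed curve $\Gamma$, parametrized by $\theta$, and that every solution in $T$ converges exponentially to a solution on $\Gamma$. This gives part (i).

\subsection{Motion of the phase}

In $T$ we have $v=z-e(\theta)=O(\kappa)$ and $\dot\theta=O(\kappa)$. Since $Ae=c(e)=e$ and $c'(e)=D$, Eq.~(\ref{scaled}) reads
\[
\dot z=(A-D)v+g+O(\kappa^2).
\]
By (\ref{H}) and (\ref{ell}), both $\ell_\theta((\mathcal L+D)v)$ and $\ell_\theta(a(v))$ equal $e^\perp\cdot a(v)$. Hence $\ell_\theta((A-D)v)=0$, which eliminates the large operator exactly. Differentiating the inverse in (\ref{H}) shows also that $\partial_\theta\ell_\theta=O(1)$.

Define $\psi=\theta+\ell_\theta(v)=\theta+O(\kappa)$. Using $\ell_\theta(e^\perp)=1$, we get
\begin{equation}
\dot\psi=\ell_\theta(\dot z)+\dot\theta\,(\partial_\theta\ell_\theta)(v)=\ell_\theta(g)+O(\kappa^2).
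\label{psi}
\end{equation}
Now $g(z)=g(e)+O(\kappa^2)$, and $\ell_\theta(g(e))=H(\theta)/\eta$ has derivative $O(\kappa)$ in $\theta$. Thus $\dot\psi=H(\psi)/\eta+O(\kappa^2)$. Restoring the units gives part (ii).

If $\min|H|>CK^2/\eta$, then $\dot\psi$ never vanishes on $\Gamma$. An invariant closed curve without steady states is a periodic orbit. Its basin is dense, so no steady state is stable.

If $H$ takes values beyond both $\pm CK^2/\eta$, there is an angle that $\psi$ cannot cross upwards and another that it cannot cross downwards. No solution can then keep winding around $\Gamma$. So $\Gamma$ contains a steady state, and every solution on $\Gamma$ converges to one. With part (i), this proves part (iii).

\section{\label{shift}Phase-shifted feedback and delay coupled systems}

The second outcome in Result 2(iii) can always be avoided. Replace the feedback by $(\eta+i\nu)a(z)$, which adds a phase shift $\arctan(\nu/\eta)$. We also allow $G$ to depend on the history of $z$ over $[t-\tau,t]$. In that case $K$ in (\ref{lip}) denotes its Lipschitz constant in the supremum norm.

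\medskip\noindent\textbf{Result 3.} \emph{There is an absolute constant $C_*$ such that the following hold whenever $16K\le\nu\le\eta/C_*$.}

\emph{(i) Without delay, a single limit cycle attracts almost all solutions.}

\emph{(ii) For any finite $\tau$, each solution has one of two properties. Either it eventually rotates, with $z_j=\sqrt\eta\,(e^{i\psi}+O(\nu/\eta))$ and $\dot\psi\ge\nu/4$, or every small nonzero uniform shift of its history at a late enough time makes it do so. In particular, no steady state is stable.}
\medskip

Thus any fixed, sufficiently small positive phase shift works in every network once the gain exceeds a fixed multiple of $K$.

For (i), absorb $i\nu a(z)$ into $G$. This replaces $K$ by $K+\nu$ and, by (\ref{ell}), $H$ by $H+\nu$. Equations (\ref{lip}) and (\ref{ell}) give $|H|\le5K$. For large $C_*$ we have $H+\nu\ge\nu/2>C(K+\nu)^2/\eta$, and Result 2 applies.

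For (ii), rescale as before with $\kappa=(K+\nu)/\eta$. The last $R$ in (\ref{R}) is replaced by its supremum over the history. Every level $R\ge2$ is still a barrier, so solutions are bounded. Their upper limit $\bar R$ satisfies $\bar R^3-\bar R\le\kappa(1+\bar R)$, whence $\bar R<2$.

The division into two cases in Sec.~\ref{ring} and Eq.~(\ref{psi}) use only the bound $\|g\|\le3\kappa$, so they remain valid. In Case 1, Eqs.~(\ref{ell}) and (\ref{psi}) give, in the original time,
\[
\dot\psi\ge\nu-3(1+\sqrt2)K-O(\nu^2/\eta)\ge\nu/4 .
\]
In Case 2, wait until the whole history lies in $\mathcal A$ with $r<\sigma$, and add to it a uniform $\zeta$ with $0<\|\zeta\|\le\sigma$. The new solution remains in $\mathcal A$. If it also belonged to Case 2, both solutions would stay in $\|z\|\le5\sigma$, which Appendix~\ref{appA} excludes. It therefore rotates.

\section{\label{concl}Conclusion}

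We have shown that mean-field feedback controls the global dynamics of quenched Stuart-Landau networks at gains independent of their size, graph and diffusive strength. The function $H$ separates resurrection from a new death state. Diffusive networks with positive frequencies are always resurrected, even from the output of one oscillator, and a small phase shift resurrects the other networks as well.

The best constant in Result 1 lies between $1$ and $36/11$ and remains to be found. The constants $C$ and $C_*$ given by the proofs are large, and we have not optimized them. Result 2(iii) leaves undecided the cases in which the maximum or minimum of $H$ is within $CK^2/\eta$ of zero. The resurrected amplitude is about $\sqrt\eta$, so it is set by the gain. For oscillators outside the class (\ref{gen}), we prove only the destabilization statement that follows.

\appendix

\section{\label{appA}Destabilization of AD and OD in a general model}

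Let $w_j\in\mathbb R^d$, let $\mathcal L$ act through a separate graph Laplacian on each component, and consider
\begin{equation}
\dot w=F(w)-\mathcal Lw+\eta\,a(w),
\label{wgen}
\end{equation}
where $F$ is any $C^1$ map. Suppose that $\|F'\|\le\Lambda$ on a compact convex set $\mathcal B$.

\emph{If $\eta>6\Lambda$, two solutions whose initial data differ by a nonzero uniform shift cannot both remain in $\mathcal B$. The solutions that eventually remain in $\mathcal B$ start in a null set. Every steady state in $\mathcal B$ has at least $d$ eigenvalues with real part at least $\eta/2$.}

This extends the general AD statement of Ref.~\cite{ckl} to all $N$, $d$ and weights, and to OD.

Let $\delta$ be the difference of two solutions that remain in $\mathcal B$, with $\delta(0)$ uniform. Then $n=\sup_{t\ge0}e^{-\eta t/2}\|\delta(t)\|$ is finite. The difference $f$ of the two values of $F$ satisfies $\|f(t)\|\le\Lambda ne^{\eta t/2}$. The properties (\ref{Piprop}) hold in any dimension, so
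\[
\Pi\dot\delta=\eta\,\Pi\delta+\Pi f,\qquad\tfrac{d}{dt}[\delta]\le2\|f\| .
\]
Integrate the first relation from $+\infty$, using $e^{-\eta t}\Pi\delta\to0$. Integrate the second from $0$, where $[\delta]=0$. This gives
\[
\|\Pi\delta(t)\|\le\frac{2\Lambda n}{\eta}e^{\eta t/2},\qquad[\delta(t)]\le\frac{4\Lambda n}{\eta}e^{\eta t/2}.
\]
Since $\|\delta\|\le\|\Pi\delta\|+[\delta]$, we find $n\le6\Lambda n/\eta$, so $n=0$. This is the first assertion. The second follows from Fubini's theorem and the flow maps, as in Sec.~\ref{ident}.

The argument needs only $n<\infty$. Applied to the linearization at a steady state, it shows that no nonzero uniform vector lies in the spectral subspace with real parts below $\eta/2$. That subspace therefore has codimension at least $d$.

The first assertion also holds when $F$ is a $\Lambda$-Lipschitz functional of histories in $\mathcal B$ and the initial histories differ by a constant uniform shift. Indeed, $\|\delta\|\le n$ on the initial interval, so the bound on $f$ is unchanged.

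\section{\label{appB}Additional examples}

Each example has $N=2$ identical Stuart-Landau oscillators with frequency $\omega>0$.

\subsection{Repulsive link}

The repulsive link model treated in Ref.~\cite{ckl} adds $\epsilon(x_2-x_1)$ to $\dot x_1$ and $-\epsilon(y_1+y_2)$ to $\dot y_2$, with $\epsilon\ge0$. Equation (\ref{Mbar}) gives
\[
\overline M=\begin{pmatrix}1&-\omega\\ \omega&1-2\epsilon a_2\end{pmatrix}.
\]
Strong feedback therefore resurrects the oscillation if $\epsilon a_2<\omega$ and leads to death if $\epsilon a_2>\omega$. With equal weights the boundary is $\epsilon=2\omega$. Feedback from the first oscillator alone succeeds for every $\epsilon$, so fewer contributors can do better than more.

\subsection{Conjugate coupling}

If $\epsilon x_{3-j}$ is added to $\dot y_j$, the eigenvalues of $\overline M$ are $1\pm i\sqrt{\omega(\omega+\epsilon)}$. Strong feedback resurrects the oscillation for all $\epsilon\ge0$ and all weights.

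\subsection{An amplitude death that no real gain revives}

Take $\omega=3$, and add $(z_k-z_j)+4(y_k-x_j,\;x_k-y_j)$ to $\dot z_j$, where $k=3-j$. This is the general coupling in Appendix A of Ref.~\cite{ckl} with $\epsilon=\alpha=\beta=1$ and $\tilde\epsilon=4$. Without feedback, the linear parts for $z_1+z_2$ and $z_1-z_2$ are
\[
\overline M=\begin{pmatrix}-3&1\\7&-3\end{pmatrix},\qquad M_-=\begin{pmatrix}-5&-7\\-1&-5\end{pmatrix}.
\]
Their eigenvalues are $-3\pm\sqrt7$ and $-5\pm\sqrt7$, so the pair exhibits AD. The feedback destabilizes it when $\eta>3-\sqrt7$.

The symmetric part of $M_-$ has eigenvalues $-1$ and $-9$. The cubic term is monotone, and the feedback cancels in $z_1-z_2$. Thus $|z_1-z_2|$ decays exponentially for every $\eta$, and all recurrent motion lies in the plane $z_1=z_2=re(\theta)$. There
\[
\dot\theta=7\cos^2\theta-\sin^2\theta,\qquad\dot r=r\,(\eta+e\cdot\overline Me-r^2).
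\]
The angle converges, and then so does $r$. The system has no periodic or other nonstationary recurrent solution at any real gain. Destabilization of AD therefore does not imply resurrection in that general class. The phase-shifted feedback of Result 3 does revive this system.

\section{\label{appC}The attracting curve in the ring}

We use the scaled variables of Sec.~\ref{proof} and lift $\theta$ to the real line. In the coordinates $(\theta,r,u)$, the ring becomes the product of this line and a compact convex fibre. There $u=O(\kappa)$ and $r-1=O(\kappa)$, so Eq.~(\ref{E}) gives
\[
E,\ \partial_\theta E,\ \partial_rE=O(\kappa),\qquad\partial_uE=-D(\theta)+O(\kappa).
\]

For two solutions in $T$, put $\varphi=|\theta-\tilde\theta|$, $\alpha=|r-\tilde r|$ and $\beta=[u-\tilde u]$. Note that $\|u-\tilde u\|\le\beta$ because $\Pi(u-\tilde u)=0$. With $\chi=\alpha+20\beta$, we have
\[
E-\tilde E=-D(\theta)(u-\tilde u)+O(\kappa)(\varphi+\chi).
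\]
The matrix $D$ is diagonally dominant with margin greater than $1/2$, and $\sqrt2\,\|D\|\le\sqrt2(2+\sqrt2)<5$. The operator $A$ and uniform terms do not increase $\beta$. Hence Eq.~(\ref{coord}) yields
\[
\dot\beta\le-\tfrac12\beta,\qquad\dot\alpha\le-\alpha+5\beta,\qquad|\dot\varphi|\le5\beta,
\]
each up to an error $O(\kappa)(\varphi+\chi)$. Up to such an error, $\dot\chi\le-\chi/4$ and $|\dot\varphi|\le\chi/4$. Let $q=\chi-\varphi/2$. For small $\kappa$ it follows that
\begin{equation}
\dot\chi\le-\chi/5,\qquad\dot q\le-\chi/20\le-q/20\qquad\text{whenever }\varphi\le3\chi .
\label{cone}
\end{equation}
For distinct solutions, $q$ is thus strictly decreasing near any time at which $q\ge0$. In particular, if $q\ge0$ at one time, then $q\ge0$ at all earlier times in $T$.

Let $\Phi_t$ be the flow and $\Gamma=\bigcap_{t\ge0}\Phi_t(T)$. Since $T$ is compact and is mapped into its interior, $\Gamma$ is compact, invariant and asymptotically stable. If two solutions on $\Gamma$ had $q(0)>0$, then (\ref{cone}) would make $q$ unbounded as $t\to-\infty$. This is impossible, since $q\le\chi$ is bounded. So $\chi\le\varphi/2$ on $\Gamma$, and each fibre contains at most one point of $\Gamma$.

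The image under $\Phi_t$ of the circle $\{r=1,\,u=0\}$ winds once around $T$, so it meets every fibre. The compact sets $\Phi_t(T)$ are nested, and hence $\Gamma$ also meets every fibre. Thus $\Gamma$ is a Lipschitz graph over $\theta$.

Finally, take any solution in $T$. For each positive integer $k$, choose the solution on $\Gamma$ that has the same lifted angle at time $k$. For this pair $q(k)\ge0$, so $q\ge0$ on $[0,k]$. In particular $\varphi(0)\le2\chi(0)$ is bounded. A subsequence of the chosen initial points therefore converges to a point of $\Gamma$ for which $q\ge0$ at all positive times. By (\ref{cone}), $\chi(t)\le\chi(0)e^{-t/5}$ and $\varphi\le2\chi$. This is the exponential convergence used in Sec.~\ref{ring}.

\end{document}
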